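# Crystal lattices in all finite Cartan types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Williams determined which highest weight crystals of type $A$ are lattices and posed the same problem for the other Cartan types. We solve it for every finite type. The main tool is a local-to-global theorem: a crystal is a lattice if and only if its Levi components of rank at most three are lattices.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ $(i\in I)$ and fundamental weights $\omega_i$, numbered as in Bourbaki. Let $\mathcal B(\lambda)$ be the crystal of the irreducible module $V(\lambda)$. It is a graded poset with cover relations $x\lessdot f_ix$. Call $\lambda$ **good** if $\mathcal B(\lambda)$ is a lattice, and **bad** otherwise.

### Previous results

- Minuscule crystals are distributive lattices (Proctor [Pr]).
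- All crystals of type $A_2$ are lattices (Danilov, Karzanov and Koshevoy [DKK, Proposition 5.4]).
- Crystals need not be lattices (Hersh and Lenart [HL, Example 7.4]).
- Lynch [Ly] used Sternberg's degree five relation [Sb] to show that the lattice property fails in general in type $B_2=C_2$.
- Jang and Scrimshaw [JS] note that $\omega_4$ is bad in type $E_6$.

The strongest result we know of is the classification in type $A$, which we restate in terms of fundamental weights.

**Theorem DW** (Defant–Williams [DW, Theorem 1.2]). *In types $A_1$ and $A_2$ every dominant weight is good. In type $A_n$ with $n\ge3$, the good weights are*
$$\omega_m,\quad \omega_1+\omega_m,\quad \omega_m+\omega_n,\quad k\omega_1,\quad k\omega_n,\quad k\omega_1+\omega_2,\quad \omega_{n-1}+k\omega_n$$
*for $1\le m\le n$ and $k\ge0$, together with $\omega_1+\omega_2+\omega_3$ when $n=3$.*

The other Cartan types are left open in [DW, Remark 1.3].

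### New results

For $J\subseteq I$, a **$J$-component** of $\mathcal B(\lambda)$ is a connected component of the graph obtained by keeping only the edges with colours in $J$.

**Theorem A.** *$\mathcal B(\lambda)$ is a lattice if and only if all its $J$-components are lattices for every connected Dynkin subdiagram $J$ with $|J|\le3$.*

**Theorem B.** *For $\mathfrak g$ simple and not of type $A$, the good weights are exactly the following.*

| Type | Good weights |
|---|---|
| $B_2$ ($\alpha_2$ short) | $a\omega_1+b\omega_2$ with $a\ge0$ and $0\le b\le2$ |
| $B_3$ | $0,\ \omega_1,\ \omega_2,\ \omega_3,\ 2\omega_1,\ 2\omega_3,\ \omega_1+\omega_3$ |
| $B_n$, $n\ge4$ | $0,\ \omega_1,\ \omega_2,\ \omega_3,\ \omega_n,\ 2\omega_1,\ \omega_1+\omega_n$ |
| $C_3$ | $0,\ \omega_1,\ \omega_2,\ \omega_3,\ 2\omega_1,\ \omega_1+\omega_2$ |
| $C_n$, $n\ge4$ | $0,\ \omega_1,\ \omega_2,\ \omega_3,\ 2\omega_1$ |
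| $D_4$ | $0,\ \omega_1,\ \omega_2,\ \omega_3,\ \omega_4,\ \omega_1+\omega_3,\ \omega_1+\omega_4,\ \omega_3+\omega_4$ |
| $D_n$, $n\ge5$ | $0,\ \omega_1,\ \omega_2,\ \omega_3,\ \omega_{n-1},\ \omega_n,\ \omega_1+\omega_{n-1},\ \omega_1+\omega_n$ |
| $E_6$ | $0,\ \omega_1,\ \omega_2,\ \omega_3,\ \omega_5,\ \omega_6$ |
| $E_7$ | $0,\ \omega_1,\ \omega_2,\ \omega_7$ |
| $E_8$ | $0,\ \omega_8$ |
| $F_4$ | $0,\ \omega_1,\ \omega_4$ |
| $G_2$ ($\alpha_1$ short) | $0,\ \omega_1,\ \omega_2,\ 2\omega_1$ |

For semisimple $\mathfrak g$, the crystal is the product of the posets attached to the simple factors. So Theorems DW and B together decide the lattice property for every finite-dimensional irreducible representation.

The proof of Theorem B uses Theorem DW only in ranks at most three. All finite computations are displayed and can be checked by hand.

## 2. Preliminaries

We use the following standard facts [BS, Ka]. As usual, $\varphi_i(x)$ and $\varepsilon_i(x)$ count how many times $f_i$ and $e_i$ can be applied to $x$.

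**Duality.** $\mathcal B(\lambda)$ has a minimum $u_\lambda$ and a maximum. It also has an order-reversing bijection, the Lusztig involution, that permutes the colours.

**Levi branching.** The $J$-components are the crystals of the irreducible summands of $V(\lambda)$ restricted to the semisimple subalgebra with diagram $J$. The multiset of colours on a saturated chain is determined by the weights of its endpoints. Hence each $J$-component is an interval, and it is a lattice if $\mathcal B(\lambda)$ is.

**Bracket rule.** Write tensors as words $x_1\cdots x_m$. For a colour $i$, replace each factor $x$ by $\varphi_i(x)$ symbols ")" followed by $\varepsilon_i(x)$ symbols "(", and match brackets. Then $f_i$ acts on the factor containing the rightmost unmatched ")", and $e_i$ acts on the factor containing the leftmost unmatched "(". If there is no such bracket, the result is $0$. A word of weight $\lambda$ killed by all $e_i$ generates a copy of $\mathcal B(\lambda)$.

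Let $W$ be the Weyl group. The **labels** of a weight $\mu$ are the numbers $\langle\mu,\alpha_i^\vee\rangle$. For simple $\mathfrak g$ with highest root $\theta$, the **level** of a dominant weight $\lambda$ is $\langle\lambda,\theta^\vee\rangle$. In simply laced types all roots count as long. The next lemma extends the type $A$ reductions in [DW, §5].

**Lemma 2.1.**

1. If $\lambda$ is bad and $\mu$ is dominant, then $\lambda+\mu$ is bad.
2. If $\mu\in W\lambda$ has nonnegative labels on $J$, then $\mathcal B(\lambda)$ has a $J$-component whose highest weight has these labels.
3. If $\mathfrak g$ is simple and $J$ is connected and contains a long root, then the maximum level of a $J$-component equals the level of $\lambda$.

*Proof.* (1) The bracket rule gives $e_i(u_\mu x)=u_\mu(e_ix)$. So $x\mapsto u_\mu x$ identifies $\mathcal B(\lambda)$ with a lower interval of $\mathcal B(\lambda+\mu)$.

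(2) For $j\in J$, the vector $\mu+\alpha_j$ is longer than $\lambda$, so it is not a weight of $V(\lambda)$. Thus $e_j$ kills the element of weight $\mu$.

(3) The highest root $\theta_J$ of $J$ is $W$-conjugate to $\theta$. So both numbers equal the maximum of $\langle\nu,\theta_J^\vee\rangle$ over the weights $\nu$ of $V(\lambda)$. ∎

For a weight of type $A_3$ with labels $(a,b,c)$, Theorem DW gives
$$\begin{aligned}&\text{good if } a+b+c\le2\text{ and }b\le1;\\&\text{bad if } b\ge2\text{ or }(a,b,c)=(2,0,1).\end{aligned}\tag{2.1}$$

## 3. The local-to-global theorem

The method of this section adapts Garside's proof of cancellation in braid monoids [Ga]. Condition (T) below is a form of Dehornoy's cube condition [De]. We also use [BEZ, Lemma 2.1]:

> A finite bounded poset is a lattice if any two elements that cover a common element have a join.

### 3.1. Paths and cells

Let $P$ be a finite bounded graded poset. A **path** is a saturated chain, read upward as a possibly empty sequence of edges from its source to its sink. Juxtaposition denotes concatenation. Two paths are **parallel** if they have the same source and the same sink.

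A **cell system** assigns to some unordered pairs $\{a,b\}$ of distinct edges with a common source one pair of parallel paths
$$a\,\pi(a,b),\qquad b\,\pi(b,a),$$
called a **cell**. We let $\pi(a,a)$ be the empty path.

Let $\equiv$ be the equivalence relation generated by replacing one side of a cell by the other inside a path. It preserves source, sink and length. Consider the following property.

**(C)** If $a,b$ are edges and $au\equiv bv$, then $\pi(a,b)$ is defined, and there is a path $w$ with $u\equiv\pi(a,b)w$ and $v\equiv\pi(b,a)w$.

The case $a=b$ of (C) is left cancellation.

**Lemma 3.1.** Suppose that (C) holds for paths of length less than $N$, and suppose the following.

**(T)** Whenever $a,b,c$ are three distinct edges with a common source and $\pi(c,a)w\equiv\pi(c,b)w'$ are paths of length $N-1$, the path $\pi(a,b)$ is defined and there is a path $w''$ with
$$\pi(a,c)w\equiv\pi(a,b)w'',\qquad \pi(b,c)w'\equiv\pi(b,a)w''.$$

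Then (C) holds for paths of length $N$.

*Proof.* For paths of length $N$, write $au\sim bv$ if the conclusion of (C) holds. This relation is reflexive and symmetric. It holds for paths that differ by one replacement, because a replacement either avoids the first edge or uses a cell at the source. It therefore suffices to prove transitivity.

Suppose $au\sim ct\sim bv$. Then there are $w,w'$ with
$$u\equiv\pi(a,c)w,\qquad \pi(c,a)w\equiv t\equiv\pi(c,b)w',\qquad v\equiv\pi(b,c)w'.$$
If $c=a$ or $c=b$, then $au\sim bv$ is immediate. If $a=b\ne c$, left cancellation in lengths less than $N$ gives $w\equiv w'$, so $u\equiv v$. If the three edges are distinct, apply (T). ∎

**Lemma 3.2.** Suppose that every pair of distinct edges with a common source has a cell, that (C) holds, and that $\equiv$ is right cancellative. Then $P$ is a lattice.

*Proof.* First, any two paths from an element $x$ to the maximum $\hat1$ are equivalent. To see this, write them as $au$ and $bv$, and choose a path $w$ from the sink of $\pi(a,b)$ to $\hat1$. By induction on length,
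$$au\equiv a\pi(a,b)w\equiv b\pi(b,a)w\equiv bv.$$
Extending two parallel paths to $\hat1$ and cancelling on the right now shows that all parallel paths are equivalent.

Let $a,b$ be distinct edges from $x$ to $y,y'$, and let $z\ge y,y'$. Choose paths $au$ and $bv$ from $x$ to $z$. They are equivalent, so (C) gives a path from the sink of the cell of $\{a,b\}$ to $z$. That sink is therefore $y\vee y'$. Now apply [BEZ, Lemma 2.1]. ∎

Our first application will handle rank two. It is in the spirit of Adian's cancellation criterion for monoids [Ad].

**Proposition 3.3.** Suppose that every element of $P$ has at most two upper covers. For each $x$ with two upper covers, suppose we are given two parallel paths from $x$ with different first edges and different last edges. If different elements $x$ give different sinks, then $P$ is a lattice.

*Proof.* The given pairs form a cell system in $P$. Their reversals form a cell system in the dual poset. In both systems, each element is the source of at most one cell, so (T) is vacuous. By Lemma 3.1 and induction, (C) holds in both. Property (C) in the dual poset gives right cancellation in $P$. Apply Lemma 3.2. ∎

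### 3.2. Application to crystals

**Theorem 3.4.** Suppose that:

- every $J$-component of $\mathcal B(\lambda)$ with $|J|\le2$ is a lattice;
- every $J$-component with $|J|=3$ either is a lattice or has no element with three upper covers in that component.

Then $\mathcal B(\lambda)$ is a lattice.

*Proof.* Distinct edges $a,b$ with source $x$ have distinct colours $i,j$. Let $m$ be the join of $f_ix$ and $f_jx$ in the $\{i,j\}$-component of $x$. Choose paths $\pi(a,b)$ and $\pi(b,a)$ from $f_ix$ and $f_jx$ to $m$. This defines a cell system in which every pair has a cell. For $K\subseteq I$, a *$K$-path* is a path with all its colours in $K$.

**Step 1. If a $K$-component $C$ is a lattice, then parallel paths in $C$ are equivalent.**

For $i,j\in K$, each $\{i,j\}$-component of $C$ is an interval of $C$, hence a sublattice. So the sink of the cell of two edges in $C$ is the join in $C$ of their sinks.

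Given parallel paths $au,bv$ in $C$, there is therefore a path $w$ from the sink of $\pi(a,b)$ to their common sink. By induction on length, $u\equiv\pi(a,b)w$ and $v\equiv\pi(b,a)w$. Hence $au\equiv bv$.

**Step 2. Property (C) holds.**

Assume (C) for lengths less than $N$.

*Claim.* Suppose $p,q$ are $K$-paths and $pw\equiv qw'$ has length $L<N$. Then there are $K$-paths $p',q'$ and a path $z$ with $w\equiv p'z$ and $w'\equiv q'z$.

We prove the claim by induction on $L$. If $p$ is empty, take $p'=q$, $q'$ empty and $z=w'$. The case of empty $q$ is symmetric. Otherwise write $p=ap_1$ and $q=bq_1$. By (C), there is $z_1$ with
$$p_1w\equiv\pi(a,b)z_1,\qquad q_1w'\equiv\pi(b,a)z_1.$$
These paths have length $L-1$, and $\pi(a,b)$ and $\pi(b,a)$ are $K$-paths. Induction applied to the first equivalence gives $K$-paths $r_1,r_2$ and a path $z_2$ with
$$w\equiv r_1z_2,\qquad z_1\equiv r_2z_2.$$
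Induction applied to $q_1w'\equiv\pi(b,a)r_2z_2$ then gives $K$-paths $r_3,r_4$ and a path $z$ with
$$w'\equiv r_3z,\qquad z_2\equiv r_4z.$$
Taking $p'=r_1r_4$ and $q'=r_3$ proves the claim.

Now let $a,b,c,w,w'$ be as in (T), and let $K$ be the set of colours of $a,b,c$. Their source has three upper covers in its $K$-component $C$, so $C$ is a lattice. The claim, applied to $\pi(c,a)w\equiv\pi(c,b)w'$, gives $K$-paths $p',q'$ with $w\equiv p'z$ and $w'\equiv q'z$.

The source $y$ of $z$ is the sink of both $a\pi(a,c)p'$ and $b\pi(b,c)q'$. So $y$ lies in $C$ and is above the sinks of $a$ and $b$. Choose a path $r$ from their join in $C$ to $y$. Step 1 gives
$$\pi(a,c)p'\equiv\pi(a,b)r,\qquad \pi(b,c)q'\equiv\pi(b,a)r.$$
Thus (T) holds with $w''=rz$. Lemma 3.1 completes the induction on $N$.

**Step 3. Right cancellation holds.**

Each cell uses two colours. By Step 1, any two parallel paths using at most two colours are equivalent. Hence $\equiv$ is exactly the congruence generated by all pairs of parallel paths using at most two colours.

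This description is invariant under the Lusztig involution, which reverses paths. So left cancellation implies right cancellation, and Lemma 3.2 finishes the proof. ∎

**Proof of Theorem A.** Necessity holds because components are intervals. For sufficiency, note that if $J$ is disconnected, then a $J$-component is a product of components for the connected pieces of $J$. So all components with $|J|\le3$ are lattices, and Theorem 3.4 applies. ∎

If $\mathfrak g$ is simple of rank at least three, it suffices to check connected $J$ with $|J|=3$, since every smaller connected subdiagram lies in such a $J$.

## 4. Twelve bad weights

We use the crystals $\mathcal B(\omega_1)$, with their elements ("letters") numbered consecutively:
$$\begin{aligned}
C_2:\quad&1\xrightarrow{1}2\xrightarrow{2}3\xrightarrow{1}4,\\
G_2:\quad&1\xrightarrow{1}2\xrightarrow{2}3\xrightarrow{1}4\xrightarrow{1}5\xrightarrow{2}6\xrightarrow{1}7,\\
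B_3:\quad&1\xrightarrow{1}2\xrightarrow{2}3\xrightarrow{3}4\xrightarrow{3}5\xrightarrow{2}6\xrightarrow{1}7,\\
C_3:\quad&1\xrightarrow{1}2\xrightarrow{2}3\xrightarrow{3}4\xrightarrow{2}5\xrightarrow{1}6.
\end{aligned}$$

In type $B_3$ we also use the spin crystal $\mathcal B(\omega_3)=\{+,-\}^3$. There $f_1$ and $f_2$ replace $+-$ by $-+$ in positions $(1,2)$ and $(2,3)$ respectively, and $f_3$ replaces a final $+$ by $-$. Put $\sigma=(+++)$ and $\tau=(++-)$.

Write $x[i_1\cdots i_k]=f_{i_k}\cdots f_{i_1}x$, so that operators are applied from left to right.

**Proposition 4.1.** The twelve weights in the second table below are bad.

*Proof.* Following the bowtie method of [DW], we exhibit elements with
$$u\lessdot y,\qquad v\le y,\qquad u,v\le z,\qquad v\not\le u,\qquad y\not\le z.$$
A join of $u$ and $v$ would lie in $[u,y]=\{u,y\}$. The last two conditions exclude both possibilities.

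The three positive conditions follow from one of five patterns of identities.

| Pattern | $y$ | $z$ | $i$ | $j$ |
|---|---|---|---|---|
| a | $u[2]=v[21]$ | $u[12]=v[121]$ | 1 | 1 |
| b | $u[2]=v[23]$ | $u[12]=v[123]$ | 3 | 1 |
| c | $u[2]=v[21]$ | $u[32]=v[321]$ | 1 | 3 |
| d | $u[3]=v[1]$ | $u[23]=v[21]$ | – | 2 |
| e | $u[1]=v[12]$ | $u[23]=v[232]$ | 2 | – |

By comparing weights, $v\le u$ would force $u=v[i]$, or $u=v$ in pattern d. Likewise $y\le z$ would force $z=y[j]$, and it is impossible in pattern e.

The entries of the next table follow from the bracket rule and rule out these equalities. The column for $v$ starts from a highest weight word of weight $\lambda$, which shows that all four elements lie in $\mathcal B(\lambda)$.

| Type, $\lambda$ | Pattern | $v$ | $u$ | $y$ | $z$ | $v[i]$ | $y[j]$ |
|---|---|---|---|---|---|---|---|
| $C_2,\ 3\omega_1$ | a | 111[112] = 123 | 124 | 134 | 234 | 223 | 144 |
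| $G_2,\ 3\omega_1$ | a | 111[121112] = 126 | 127 | 137 | 237 | 226 | 147 |
| $G_2,\ \omega_1+\omega_2$ | a | 211[21112] = 423 | 424 | 434 | 534 | 523 | 435 |
| $G_2,\ 2\omega_2$ | a | 2121[2211112] = 3253 | 3254 | 3264 | 4264 | 4253 | 3265 |
| $B_3,\ 3\omega_1$ | b | 111[123312] = 126 | 145 | 146 | 246 | 0 | 147 |
| $B_3,\ \omega_1+\omega_2$ | b | 211[23312] = 513 | 514 | 614 | 534 | 0 | 624 |
| $B_3,\ 2\omega_1+\omega_3$ | c | σ11[123312] = σ26 | σ27 | σ37 | τ37 | 0 | σ47 |
| $B_3,\ \omega_1+2\omega_3$ | d | 3211[3312233] = 5315 | 5324 | 5325 | 6325 | – | 5326 |
| $C_3,\ \omega_1+\omega_3$ | d | 3211[31223] = 4314 | 4323 | 4324 | 5324 | – | 4325 |
| $C_3,\ 2\omega_2$ | d | 2121[213223] = 2154 | 2163 | 2164 | 3164 | – | 2165 |
| $C_3,\ \omega_2+\omega_3$ | c | 32121[2312] = 32143 | 32162 | 32163 | 42163 | 0 | 32164 |
| $C_3,\ 2\omega_3$ | e | 321321[3213223] = 431542 | 431543 | 431643 | 541543 | 531542 | – |

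This proves the proposition. ∎

## 5. Theorem B in rank two

### 5.1. Type $B_2$

Let $\lambda=a\omega_1+b\omega_2$. The weight $3\omega_2$ of $B_2$ is the weight $3\omega_1$ of $C_2$. So $\lambda$ is bad for $b\ge3$, by Proposition 4.1 and Lemma 2.1(1). From now on assume $b\le2$.

We use Kashiwara's embedding of $\mathcal B(\infty)$ for the sequence $(i_1,i_2,\dots)=(2,1,2,1,\dots)$. By [NZ, §2.4 and Theorem 4.1], it identifies $\mathcal B(\infty)$ with the set of
$$x=(x_1,x_2,x_3,x_4)=(s,p,q,d)\in\mathbb Z_{\ge0}^4\quad\text{such that}\quad 2d\le q\le2p.$$
Put $\sigma_k=x_k+\sum_{l>k}\langle\alpha_{i_l},\alpha_{i_k}^\vee\rangle x_l$. Explicitly,
$$\sigma_1=s-2p+2q-2d,\qquad\sigma_2=p-q+2d,\qquad\sigma_3=q-2d,\qquad\sigma_4=d.$$
Then $\varepsilon_i=\max\{\sigma_k:i_k=i\}$, and $f_i$ increases $x_k$ by one for the least $k$ attaining this maximum.

The crystal $\mathcal B(\lambda)$ embeds in $\mathcal B(\infty)$ with $u_\lambda\mapsto(0,0,0,0)$, preserving edges and the functions $\varepsilon_i$ [Ka]. An element $x\in\mathcal B(\lambda)$ has weight $\lambda-\sum_k x_k\alpha_{i_k}$. Put
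$$h=\sigma_4-\sigma_2=q-p-d,\qquad t=\sigma_3-\sigma_1=2p-q-s,$$
and write $r^+=\max(r,0)$. The identity $\varphi_i=\varepsilon_i+\langle\mathrm{wt},\alpha_i^\vee\rangle$ becomes
$$\varphi_1=a+s-p+h^+,\qquad \varphi_2=b-s+t^+.$$

There are four kinds of edges, each named after the coordinate it increases. An edge of colour $i$ leaves $x$ exactly when $\varphi_i(x)>0$, and it lowers $\varphi_i$ by one.

| Edge | Colour | Occurs when | Change in $(h,t)$ | Increase in the other $\varphi$ |
|---|---|---|---|---|
| $P$ | 1 | $h\le0$ | $(-1,+2)$ | $(t+2)^+-t^+$ |
| $D$ | 1 | $h\ge1$ | $(-1,0)$ | $0$ |
| $S$ | 2 | $t\le0$ | $(0,-1)$ | $1$ |
| $Q$ | 2 | $t\ge1$ | $(+1,-1)$ | $(h+1)^+-h^+$ |

Let $x$ have two upper covers, so that $\varphi_1,\varphi_2\ge1$. If $t\le0$, then $s\le b-1\le1$, and hence
$$0\le2p-q=t+s\le1.$$
This gives $t\ge-1$. It also gives $2h=(q-2d)-(2p-q)\ge-1$, so $h\ge0$.

Therefore $x$ belongs to exactly one row of the following table. Paths are read from left to right.

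| $(h,t)$ at $x$ | Two paths from $x$ | $(h',t')$ at the sink |
|---|---|---|
| $h\ge1,\ t\ge1$ | $DQ,\ \ QD$ | $h'\ge1,\ t'\ge0$ |
| $h\le-1,\ t\ge1$ | $PQ,\ \ QP$ | $h'\le-1,\ t'\ge2$ |
| $h\ge1,\ t\le0$ | $DS,\ \ SD$ | $h'\ge0,\ t'\le-1$ |
| $h=0,\ t\ge1$ | $PQQD,\ \ QDPQ$ | $h'=0,\ t'\ge1$ |
| $(0,-1)$ | $PQSP,\ \ SPPQ$ | $(-1,1)$ |
| $(0,0)$ | $PQQSDPQ,\ \ SPPQQQD$ | $(0,0)$ |

These are instances of the relations of Stembridge [St] and Sternberg [Sb], but we verify them directly.

Following $(h,t)$ along each path shows that its edges are of the stated kinds. It remains to check that $\varphi_i>0$ whenever $f_i$ is applied. In the first three rows this holds because an edge never lowers the other $\varphi$. In the remaining rows, starting from $(\varphi_1,\varphi_2)\ge(1,1)$, the successive lower bounds are
$$\begin{array}{ll}
PQQD:&(0,3),(0,2),(1,1),(0,1);\\
QDPQ:&(2,0),(1,0),(0,2),(0,1);\\
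PQSP:&(0,2),(0,1),(1,0),(0,1);\\
SPPQ:&(2,0),(1,0),(0,2),(0,1);\\
PQQSDPQ:&(0,3),(0,2),(1,1),(2,0),(1,0),(0,1),(0,0);\\
SPPQQQD:&(2,0),(1,1),(0,3),(0,2),(0,1),(1,0),(0,0).
\end{array}$$
So all the paths lie in $\mathcal B(\lambda)$.

The two paths in each row add the same vector to $x$, so they are parallel. Their first edges differ, and so do their last edges. The six regions in the last column are disjoint, and within each row the map from source to sink is a translation. Hence different sources have different sinks. By Proposition 3.3, $\lambda$ is good.

### 5.2. Type $G_2$

Every dominant weight outside $\{0,\omega_1,\omega_2,2\omega_1\}$ is the sum of a dominant weight and one of $3\omega_1$, $\omega_1+\omega_2$, $2\omega_2$. It is bad by Proposition 4.1 and Lemma 2.1(1).

The crystals $\mathcal B(0)$ and $\mathcal B(\omega_1)$ are chains.

The edges of the 14-element crystal $\mathcal B(\omega_2)$ are
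$$21\to31\to32\to42,\qquad 64\to65\to75\to76,$$
$$42\to52\to53\to63\to64,\qquad42\to43\to44\to54\to64.$$
Only $42$ has two upper covers, so Proposition 3.3 applies.

The edges of the 27-element crystal $\mathcal B(2\omega_1)$ are
$$11\to12\to22\to23,\qquad34\to35\to45,\qquad56\to66\to67\to77,$$
$$12\to13\to14\to15,\qquad37\to47\to57\to67,$$
together with the three pairs of parallel paths
$$\begin{array}{ll}
23\to24\to34,&23\to33\to34,\\
45\to55\to56,&45\to46\to56,\\
15\to25\to26\to36\to37,&15\to16\to17\to27\to37.
\end{array}$$
The elements with two upper covers are $23$, $45$, $15$ and $12$. For $12$, choose one path to $67$ through $22$ and $66$, and another through $13$ and $57$. The four sinks $34,56,37,67$ are distinct, so Proposition 3.3 applies again.

## 6. Theorem B in rank three

In classical types we now also use the standard orthogonal coordinates $\lambda=(\lambda_1,\dots,\lambda_n)$. The level is $\lambda_1+\lambda_2$ in types $B$ and $D$, and $\lambda_1$ in type $C$. The $B_3$ list in Theorem B consists of exactly the dominant weights of level at most two.

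### 6.1. The unlisted weights are bad

In type $B_3$, Lemma 2.1(1) reduces the claim to the four $B_3$ weights of Proposition 4.1 and the weights $3\omega_3$, $\omega_2+\omega_3$ and $2\omega_2$. Each of these last three has $2\lambda_2\ge3$. Lemma 2.1(2), applied to $(\lambda_3,\lambda_1,\lambda_2)$, gives a $\{2,3\}$-component with label $2\lambda_2$ at the short root. This component is not a lattice by §5.1.

In type $C_3$, the claim reduces to the four $C_3$ weights of Proposition 4.1 and the weights $3\omega_1=(3,0,0)$ and $2\omega_1+\omega_2=(3,1,0)$. For these last two, the conjugate $(\lambda_2,3,0)$ gives a $\{2,3\}$-component with label $3$ at the short root. Again §5.1 applies.

### 6.2. The listed weights are good

All listed weights have level at most two. By Lemma 2.1(3), their $B_2$-components have level $a+b\le2$, so they are lattices by §5.1. Components of types $A_1$, $A_1\times A_1$ and $A_2$ are always lattices. By Theorem 3.4, it suffices to show that no element has three upper covers.

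Each letter has at most one outgoing edge. So a word of at most two letters has at most two upper covers. This handles $0,\omega_1,\omega_2,2\omega_1$ in both types.

**Type $C_3$, weights $\omega_3$ and $\omega_1+\omega_2$.** These crystals are generated by the words $321$ and $211$. A three-letter word with three upper covers consists of the letter $3$, one of $2,4$, and one of $1,5$. Each colour then has a single ")", which must not be preceded by a "(" of that colour.

The letter $4$ cannot occur: $4$ before $3$ kills $f_3$, while $3$ before $4$ kills $f_2$. So $2$ occurs. Then $5$ cannot occur: $2$ before $5$ kills $f_1$, while $5$ before $2$ kills $f_2$.

The letters are therefore $1,2,3$, and the same rule forces the word to be $123=111[112]$. This word lies in the component of $111$, so it lies in neither of our two crystals.

**Type $B_3$, weights $2\omega_3$ and $\omega_1+\omega_3$.** These crystals consist of words $xx'$, where $x$ is a spin element and $x'$ is a spin element or a letter. The only possible factor with two outgoing edges is $\eta=(+-+)$, whose outgoing colours are $1$ and $3$. So in a word with three upper covers, one factor is $\eta$ and the other has an outgoing edge of colour $2$.

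If $x=\eta$, then $\varepsilon_2(\eta)=1=\varphi_2(x')$, so $f_2$ kills the word. If $x'=\eta$, then $x=(\pm+-)$ has $\varepsilon_3(x)=1=\varphi_3(\eta)$, so $f_3$ kills the word. Hence no element has three upper covers.

This proves Theorem B in rank three. We record two consequences for dominant weights $\mu$:
$$\begin{aligned}&\text{in }B_3,\ \mu\text{ is good if and only if its level is at most }2;\\&\text{in }C_3,\ \mu\text{ is good if }\mu_1^2+\mu_2^2+\mu_3^2\le4.\end{aligned}\tag{6.1}$$

## 7. Theorem B in rank at least four

### 7.1. A criterion in simply laced types

The **norm** of a vector means its squared length. Normalize roots to have norm $2$, and let $R$ be the root lattice.

**Lemma 7.1.** Let $\mathfrak g$ be simple and simply laced. If $|\lambda|^2\le|\nu|^2+2$ for all $\nu\in\lambda+R$, then $\lambda$ is good. In particular, $\lambda$ is good if $|\lambda|^2<4$.

*Proof.* By Theorem A and Theorem DW, we need only consider subdiagrams $J$ of type $A_3$. Let $\mu$ be the weight of the minimum of a $J$-component. Let $\bar\mu$ be its orthogonal projection to the span of the roots in $J$. For $\gamma$ in the root lattice of $J$,
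$$|\bar\mu|^2-|\bar\mu-\gamma|^2=|\mu|^2-|\mu-\gamma|^2\le|\lambda|^2-|\mu-\gamma|^2\le2.$$
Every coset of the $A_3$ root lattice in its weight lattice contains $0$ or a fundamental weight, hence a vector of norm at most $1$. So $|\bar\mu|^2\le3$. In terms of the labels $(a,b,c)$ of $\bar\mu$, this says
$$3a^2+4b^2+3c^2+4ab+4bc+2ac\le12.$$
It forces $b\le1$ and $a+b+c\le2$, so the component is a lattice by (2.1).

For the last assertion, note that $|\lambda|^2-|\nu|^2$ is an even integer for all $\nu\in\lambda+R$. ∎

### 7.2. Types $B_n$, $C_n$ and $D_n$ with $n\ge4$

**Necessity.** Let $\lambda$ be good. In type $D$, apply the diagram automorphism if necessary so that $\lambda_n\ge0$.

The weight $(\lambda_1,\lambda_2,-\lambda_4,-\lambda_3,\lambda_5,\dots)$ lies in $W\lambda$. Its labels on $\{1,2,3\}$ are
$$(\lambda_1-\lambda_2,\ \lambda_2+\lambda_4,\ \lambda_3-\lambda_4).$$
By Lemma 2.1(2) and (2.1), $\lambda_2+\lambda_4\le1$. Hence one of the following holds:

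- (i) the coordinates of $\lambda$ are integers, $\lambda_2\le1$ and $\lambda_4=0$;
- (ii) the type is $B$ or $D$, and $\lambda=(k+\frac12,\frac12,\dots,\frac12)$ for an integer $k\ge0$.

Applying Lemma 2.1(2) to $(\lambda_4,\dots,\lambda_n,\lambda_1,\lambda_2,\lambda_3)$ shows that $(\lambda_1,\lambda_2,\lambda_3)$ is good for the last three nodes.

In type $B$, this gives $\lambda_1+\lambda_2\le2$. Together with (i) or (ii), it leaves exactly the listed weights.

In type $C$, it leaves the listed weights and $(2,1,0,\dots,0)$. The latter is bad, because its conjugate $(2,0,0,-1,0,\dots,0)$ has labels $(2,0,1)$ on $\{1,2,3\}$.

In type $D$, the last three nodes form $D_3=A_3$, where the middle label of $(\mu_1,\mu_2,\mu_3)$ is $\mu_1-\mu_2$. In case (ii), (2.1) therefore gives $k\le1$.

For case (i) in type $D$, we use the classical branching rule: the constituents of an irreducible $\mathfrak{so}_m$-module restricted to $\mathfrak{so}_{m-1}$ are given by the interlacing highest weights [GW, §8.1]. It produces, successively, constituents
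$$(\lambda_1,\lambda_2,\lambda_3,0)\text{ for }\mathfrak{so}_8,\qquad(\lambda_1,\lambda_2,0)\text{ for }\mathfrak{so}_7,\qquad(\lambda_1,0,0)\text{ for }\mathfrak{so}_6.$$
So $\lambda_1\le1$ by (2.1). This leaves exactly the listed weights. Note that $(1,1,1,0)=\omega_3+\omega_4$ in $D_4$.

**Sufficiency in type $D$.** The listed weights with integer coordinates have norm at most $3$. The others have norm at most $n/4+2$, while every vector in their cosets has norm at least $n/4$. Lemma 7.1 applies in both cases.

**Sufficiency in types $B$ and $C$.** We apply Theorem A.

First consider the last three nodes. In type $B$, the listed weights have level at most two, and so do their components by Lemma 2.1(3). In type $C$, every weight $\mu$ of a listed module satisfies $\sum\mu_i^2\le4$. In both types the components are lattices by (6.1).

Every other connected three-node subdiagram has type $A_3$. Let $V$ be the vector representation and, in type $B$, let $\Sigma$ be the spin representation. Each listed module is a summand of one of
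$$\Lambda^kV\ \ (k\le3),\qquad V\otimes V,\qquad\Sigma,\qquad V\otimes\Sigma.$$

Let $U$ be the defining module of the $\mathfrak{sl}_4$ in question. On restriction, $V$ is the sum of $U$, $U^*=\Lambda^3U$ and trivial modules, and $\Sigma$ is a sum of exterior powers of $U$. So every constituent occurs in some $\Lambda^rU\otimes\Lambda^sU$ with $0\le r\le s\le4$ and $(r,s)\ne(2,2)$.

By Pieri's rule, its highest weight is $\omega_{r-j}+\omega_{s+j}$ for some $j\ge0$, where $\omega_0=\omega_4=0$. This is not $2\omega_2$, so it is good by (2.1).

### 7.3. Types $E_6$, $E_7$ and $E_8$

All good weights of $D_4$ have level at most two. By Lemma 2.1(3), the same holds in type $E$. The coefficients of the highest root are
$$(1,2,2,3,2,1),\qquad(2,2,3,4,3,2,1),\qquad(2,3,4,6,5,4,3,2),$$
respectively. So the nonzero dominant weights of level at most two are as follows, with norms in parentheses.

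| Type | Norm $<4$ | Norm $4$ | Norm $>4$ |
|---|---|---|---|
| $E_6$ | $\omega_1,\omega_6\ (\frac43)$; $\omega_2\ (2)$; $\omega_3,\omega_5\ (\frac{10}3)$ | $\omega_1+\omega_6$ | $2\omega_1,2\omega_6\ (\frac{16}3)$ |
| $E_7$ | $\omega_7\ (\frac32)$; $\omega_1\ (2)$; $\omega_2\ (\frac72)$ | $\omega_6$ | $2\omega_7\ (6)$ |
| $E_8$ | $\omega_8\ (2)$ | $\omega_1$ | none |

The weights of norm less than $4$ are good by Lemma 7.1. For each remaining weight, we find a $W$-conjugate with labels $(0,2,0)$ on an $A_3$ subdiagram. The weight is then bad by Lemma 2.1(2) and (2.1).

- The vector $\alpha_3+2\alpha_4+\alpha_5$ has norm $4$ and labels $(0,2,0)$ on the nodes $(3,4,5)$. By Cauchy–Schwarz, its dominant conjugate has level at most $\sqrt8<3$. That conjugate is therefore the unique weight of norm $4$ in the relevant row.
- In $E_6$, the weight $s_3s_1(2\omega_1)=2\omega_4-2\omega_3$ has labels $(0,2,0)$ on $(2,4,5)$. The weight $2\omega_6$ is handled by the diagram symmetry.
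- In $E_7$, the weight $s_5s_6s_7(2\omega_7)=2\omega_4-2\omega_5$ has labels $(0,2,0)$ on $(2,4,3)$.

Thus in type $E$, the crystal $\mathcal B(\lambda)$ is a lattice exactly when $|\lambda|^2<4$.

### 7.4. Type $F_4$

With long roots of norm $2$, we have
$$\omega_1=\theta=(1,1,0,0),\quad\omega_2=(2,1,1,0),\quad\omega_3=(\tfrac32,\tfrac12,\tfrac12,\tfrac12),\quad\omega_4=(1,0,0,0).$$
The connected three-node subdiagrams are $(1,2,3)$, of type $B_3$, and $(4,3,2)$, of type $C_3$.

By Lemma 2.1(3) and (6.1), all $B_3$-components are lattices exactly when $\lambda$ has level at most two. The nonzero weights with this property are $\omega_4,\omega_1,\omega_3,2\omega_4$, of norms $1,2,3,4$.

For $\lambda=\omega_4$ or $\omega_1$, every weight of $V(\lambda)$ is at most as long as a long root. In the standard coordinates of $C_3$, the highest weight $\mu$ of a $C_3$-component therefore satisfies $\mu_1^2+\mu_2^2+\mu_3^2\le4$. So $\omega_4$ and $\omega_1$ are good by (6.1) and Theorem A.

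Finally, the weights
$$\omega_2+\omega_4-2\omega_1=(1,-1,1,0),\qquad2\omega_3-2\omega_1=(1,-1,1,1)$$
have norms $3$ and $4$. By Cauchy–Schwarz, their dominant conjugates have level at most two, so these conjugates are $\omega_3$ and $2\omega_4$. The labels of the two displayed weights on $(4,3,2)$ are $(1,0,1)$ and $(0,2,0)$. Both are bad in type $C_3$, so $\omega_3$ and $2\omega_4$ are bad by Lemma 2.1(2).

This completes the proof of Theorem B. ∎
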